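\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[The Irregular Structure Theorem]{Gradient Shrinking Sasaki--Ricci
Solitons of Dimension Five: A Short Proof of the Irregular Structure Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
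Chang, Lin and Qiu gave several characterizations of the Heisenberg model
and the irrational Gaussian suspensions among the complete noncompact
five-dimensional shrinking Sasaki--Ricci solitons that are not
quasi-regular. Their proof depends on the classification of noncompact
K\"ahler--Ricci shrinker surfaces. We prove their theorem without that
classification and without any upper curvature bound. Two short arguments
take its place. An integration by parts shows that a K\"ahler--Ricci
shrinker with exact K\"ahler form is flat. Morse theory and the adjunction
formula show that a nonflat noncompact shrinker surface contains a compact
curve of area at most $4\pi/\lambda$. Four of the five conditions in the
theorem turn out to be equivalent in every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper gives a short proof of the main structure theorem of Chang, Lin
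and Qiu \cite{CLQ2}, which concerns shrinking Sasaki--Ricci solitons whose
Reeb foliation is not quasi-regular. By a \emph{shrinker} we mean a
connected complete Sasakian manifold $(M^{2n+1},\xi,\eta,\Phi,g)$ with a
basic function $f$ and a constant $\lambda>0$ such that
\begin{equation}\label{eq:soliton}
\Ric^{T}+\Hess^{T}f=\lambda g^{T},\qquad R^{T}+|\nabla f|^{2}=2\lambda f.
\end{equation}
The second equation only fixes the additive constant in $f$. Isomorphisms
are required to preserve $\xi,\eta,\Phi,g$ and $f$. A \emph{closed} Reeb
orbit is a periodic one, and $M$ is \emph{quasi-regular} if all its Reeb
orbits are closed.

\begin{example}\label{ex:models}
The \emph{Heisenberg model} $\mathbb H_{n}$ is
$\mathbb C^{n}\times\mathbb R$ with
\[
\xi=\partial_{t},\quad
\eta=dt+\operatorname{Im}\sum_{j}\bar z_{j}\,dz_{j},\quad
g=|dz|^{2}+\eta^{2},\quad f=\tfrac{\lambda}{2}|z|^{2}.
\]
For $A\in U(n)$ and $\ell>0$, its quotient by
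$\sigma_{A,\ell}(z,t)=(Az,t+\ell)$ is the \emph{Gaussian suspension}
$M_{A,\ell}$, called \emph{irrational} when $A$ has infinite order. The
suspension $M_{I,L}\cong\mathbb C^{n}\times\mathbb S^{1}$ is the
\emph{regular Gaussian lift} of period $L$.
\end{example}

\begin{definition}[\cite{CLQ2}]\label{def:main}
(1) The Reeb foliation of $M$ is \emph{globally developable} if the Reeb
orbits of the universal cover $\widehat M$ are the fibers of a surjective
submersion onto a smooth Hausdorff manifold.

(2) A \emph{quasi-regular soliton approximation} of $M$ is a sequence of
noncompact quasi-regular shrinkers $M_{i}$, with the same $n$ and
$\lambda$, converging to $M$ in the pointed smooth sense. Thus there are
relatively compact open sets $U_{i}$ exhausting $M$ and embeddings
$F_{i}:U_{i}\to M_{i}$ with $F_{i}^{*}(g_{i},\xi_{i},f_{i})\to(g,\xi,f)$ in
$C^{\infty}_{\mathrm{loc}}$. The approximation is \emph{developable} if the
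leaf space of each $M_{i}$ is a developable orbifold, that is, one whose
universal orbifold cover is a manifold.
\end{definition}

The theorem in question is the following.

\begin{theorem}[{\cite[Theorems~1.7 and~5.5]{CLQ2}}]\label{thm:main}
For a noncompact five-dimensional shrinker $M$ that is not quasi-regular,
these conditions are equivalent:
\begin{enumerate}
\item $M$ has globally developable Reeb foliation;
\item $M$ has a developable quasi-regular soliton approximation;
\item $R^{T}\equiv0$;
\item up to isomorphism, $M$ is $\mathbb H_{2}$ or an irrational Gaussian
suspension;
\item either $\pi_{1}(M)$ is infinite or no Reeb orbit is closed.
\end{enumerate}
When they hold, the generic Reeb periods $L_{i}$ of any developable
approximation $(M_{i})$ tend to infinity, and for large $i$ the shrinker
$M_{i}$ is finitely covered by the regular Gaussian lift
$M_{I,L_{i}}\cong\mathbb C^{2}\times\mathbb S^{1}$. When they fail, all but
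finitely many members of any quasi-regular soliton approximation have
nondevelopable leaf space. The second alternative occurs.
\end{theorem}

In \cite{CLQ2}, each of the implications (1)$\Rightarrow$(4),
(2)$\Rightarrow$(3) and (5)$\Rightarrow$(4) is deduced from the list of the
four complete noncompact K\"ahler--Ricci shrinker surfaces. That list
combines the curvature bound of Li--Wang \cite{LW} with the work of
Conlon--Deruelle--Sun \cite{CDS}, Cifarelli--Conlon--Deruelle \cite{CCD}
and Bamler--Cifarelli--Conlon--Deruelle \cite{BCCD}. We use none of these
results, and we assume nothing from \cite{CLQ1,CLQ2}. The only global facts
about solitons that we quote are the three standard ones in
Proposition~\ref{prop:standard}. Theorem~\ref{thm:main} is reduced to the
next two statements, which are proved directly.

\textbf{Arbitrary Reeb foliations: }The first holds in every dimension.
For $n=2$, compare \cite[Theorem~5.3 and Corollary~5.4]{CLQ2}.

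\begin{theorem}\label{thm:nonflat}
Let $M^{2n+1}$ be a shrinker with $R^{T}\not\equiv0$. Then the Reeb flow of
$\widehat M$ has compact closure in $\Isom(\widehat M)$, the group
$\pi_{1}(M)$ is finite, and $M$ has a closed Reeb orbit.
\end{theorem}

If the closure were noncompact, the leaf space of $\widehat M$ would be a
smooth shrinker with exact K\"ahler form. A Liouville field then shows that
the mean of $f$ with respect to $e^{-f}dV$ is $n+\min f$. The soliton
equation says that this mean is $n$. So $\min f=0$, which forces the scalar
curvature to vanish (Lemma~\ref{lem:exact}).

\textbf{Quasi-regular Reeb foliations: }The second statement is the period
bound that \cite[Lemma~5.2]{CLQ2} reads off from the four surfaces.

\begin{theorem}\label{thm:period}
Let $M^{5}$ be a noncompact quasi-regular shrinker with developable leaf
space and $R^{T}\not\equiv0$. Then its generic Reeb period is at most
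$8\pi/\lambda$.
\end{theorem}

Here the smooth cover of the leaf space has nonexact K\"ahler form, so it
is not contractible. Morse theory for $f$ produces a compact complex curve,
and the adjunction formula bounds its area.

\begin{remark}
Dimension five enters only through Theorem~\ref{thm:period}. Our proof
therefore shows that (1), (3), (4) and (5), with $\mathbb H_{n}$ in place
of $\mathbb H_{2}$, are equivalent and imply (2) in every dimension $2n+1$.
We do not revisit the other results of \cite{CLQ2}, such as the description
of the regular lifts or the global splitting theorem.
\end{remark}

\textbf{Earlier work: }Lemma~\ref{lem:exact} is close to known rigidity
theorems. The Gaussian soliton is the only complete K\"ahler--Ricci
shrinker on $\mathbb C^{n}$ (see \cite{CD}). Within the algebraic framework
of Sun--Zhang \cite{SZ}, Xu--Zhang \cite[Section~4]{XZ} show that a
shrinker on a Fano cone is a Ricci-flat cone, using a global K\"ahler
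potential and weighted integrals. Our argument is of the same kind, but it
needs only a primitive of the K\"ahler form. The volume formula in it is
the simplest case of the Duistermaat--Heckman theorem \cite{DH}, which was
applied to shrinkers in \cite{CDS}.

The Morse theory in Lemma~\ref{lem:curve} goes back to Frankel \cite{Fra}.
The first half of Lemma~\ref{lem:area} is the $L^{2}$ Hodge index theorem,
for which see Dingoyan \cite[Section~3]{Din}. Lemma~\ref{lem:proper} is
contained in \cite[Lemmas~3.3 and~3.4]{CLQ1}; we prove it by the methods of
Chen \cite{Che} and Cao--Zhou \cite{CaZ}. Lemma~\ref{lem:orbit} adapts the
moment map argument known for compact K-contact manifolds (compare
\cite{Ru}). From \cite{CLQ2} we keep the torus used in that lemma, the
treatment of the explicit models, and the idea of playing a period bound
against the divergence of the periods.

\textbf{Organization.} Section~\ref{sec:prelim} fixes notation and lists
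the background. Section~\ref{sec:quotient} studies smooth quotients and
proves Theorem~\ref{thm:period}. Section~\ref{sec:irregular} proves
Theorems~\ref{thm:nonflat} and~\ref{thm:main}. Appendix~\ref{app:models}
verifies the example for the second alternative.

\section{Preliminaries}\label{sec:prelim}

Our conventions are those of \cite{CLQ2}. A general reference is \cite{BG}.

\subsection{Transverse Geometry and Soliton Identities}

Put $D=\ker\eta$ and $g^{T}=g-\eta^{2}$, and let $\varphi_{s}$ be the Reeb
flow. It consists of isometries. The tensors $g^{T}$, $J=\Phi|_{D}$ and
$\omega=\frac12d\eta=g^{T}(J\cdot,\cdot)$ make each local leaf space, and
each hypersurface transverse to $\xi$, a K\"ahler manifold. On it
\eqref{eq:soliton} is the usual soliton equation. With
$L_{f}=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle$ we therefore have the
usual local identities
\begin{equation}\label{eq:identities}
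L_{f}f=2\lambda(n-f),\qquad L_{f}R^{T}=2\lambda R^{T}-2|\Ric^{T}|^{2}.
\end{equation}
By \eqref{eq:soliton}, $\Hess^{T}f$ is $J$-invariant. Hence, on a local
leaf space, $X=J\nabla f$ is a holomorphic Killing field with
\begin{equation}\label{eq:X}
Xf=0,\qquad \iota_{X}\omega=-df,\qquad \nabla X=J\circ\Hess f.
\end{equation}

A \emph{K\"ahler shrinker} is a connected complete K\"ahler manifold
$(Z,\omega)$ with a function $f$ satisfying \eqref{eq:soliton} without the
superscripts. Formulas \eqref{eq:identities} and \eqref{eq:X} hold on $Z$.
The following is true of all complete gradient shrinking Ricci solitons.

\begin{proposition}\label{prop:standard}
Let $Z$ be a K\"ahler shrinker. Then
\begin{enumerate}
\item $R\geq0$, and so $|\nabla f|^{2}\leq2\lambda f$
\textup{\cite[Corollary~2.5]{Che}};
\item the sublevel sets of $f$ are compact
\textup{\cite[Theorem~1.1]{CaZ}};
\item if $Z$ is noncompact, its volume is infinite
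\textup{\cite[Theorem~1.6]{MW}}.
\end{enumerate}
\end{proposition}

\subsection{Types of Reeb Foliations}\label{sec:types}

The Lie group $\Isom(M)$ acts properly on $M$. The closure $H$ of the Reeb
flow is a connected abelian Lie group with a dense one-parameter subgroup.
So either $H$ is a torus, or the Reeb flow is itself a closed subgroup
isomorphic to $\mathbb R$. In the second case it acts properly, and freely
because stabilizers are compact.

Suppose that $M$ is quasi-regular. Then $H$ is a torus with
one-dimensional orbits. An effective torus action has a free orbit, so
$H=\mathbb R/L\mathbb Z$. The number $L$ is the \emph{generic Reeb period}.
By the slice theorem, an orbit with stabilizer $\Gamma$ has a neighborhood
$(U\times H)/\Gamma$, where $U$ is a transverse disc on which the finite
group $\Gamma$ acts effectively. The pairs $(U,\Gamma)$ are the orbifold
charts of the leaf space.

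Whenever the Reeb flow is a free proper action of $\mathbb R$ or of a
circle, its quotient is a K\"ahler shrinker. Indeed the base of a
Riemannian submersion with complete total space is complete.

\section{Smooth Quotients and Quasi-Regular Shrinkers}\label{sec:quotient}

\subsection{Exact K\"ahler Forms}

\begin{lemma}\label{lem:exact}
A K\"ahler shrinker $Z$ whose K\"ahler form is exact has $R\equiv0$.
\end{lemma}

\begin{proof}
Let $n=\dim_{\mathbb C}Z$, and let $f$ attain its minimum $m$ at $p$. The
flow of the Killing field $X$ fixes $p$, so its closure in $\Isom(Z)$ is a
torus. Averaging a primitive of $\omega$ over this torus gives
$\omega=d\alpha$ with $\mathcal L_{X}\alpha=0$. Then
$d(\alpha(X))=-\iota_{X}\omega=df$. Since $X(p)=0$, it follows that
$\alpha(X)=f-m$. Define a vector field $Y$ by $\iota_{Y}\omega=\alpha$. It
satisfies
\[
\mathcal L_{Y}\omega=\omega,\qquad Yf=\omega(Y,X)=\alpha(X)=f-m.
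\]
The time-$s$ flow of $Y$ thus multiplies $f-m$ by $e^{s}$ and volume by
$e^{ns}$. It exists for all $s$ because $f$ is proper. Hence
$\Vol\{f-m\leq t\}=c\,t^{n}$ for all $t>0$, with a constant $c>0$. In
particular $(1+f)e^{-f}$ is integrable, and
\[
\int_{Z}(f-n)e^{-f}dV
=cn\,e^{-m}\int_{0}^{\infty}(m+t-n)\,t^{n-1}e^{-t}dt
=c\,n!\,m\,e^{-m}.
\]

On the other hand, let $\chi\in C_{c}^{\infty}(\mathbb R)$ equal $1$ near
$0$. By \eqref{eq:identities} and integration by parts,
\[
2\lambda\int_{Z}\chi(\varepsilon f)(f-n)e^{-f}dV
=\varepsilon\int_{Z}\chi'(\varepsilon f)|\nabla f|^{2}e^{-f}dV.
\]
The right side tends to $0$ with $\varepsilon$, since
$|\nabla f|^{2}\leq2\lambda f$. Therefore $m=0$, and \eqref{eq:soliton}
gives $R(p)=2\lambda m=0$. As $R\geq0$ and $L_{f}R\leq2\lambda R$, the
strong minimum principle yields $R\equiv0$.
\end{proof}

\subsection{Compact Curves and the Reeb Period}

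In the next two lemmas, $Z$ is a noncompact K\"ahler shrinker of complex
dimension two.

\begin{lemma}\label{lem:curve}
If $R\not\equiv0$, then $Z$ contains a compact complex curve.
\end{lemma}

\begin{proof}
The critical set of $f$ is the zero set of the Killing field $X$. Its
components are therefore closed submanifolds with tangent spaces
$\ker\nabla X=\ker\Hess f$ \cite[Section~II.5]{Kob}. These spaces are
$J$-invariant, so the components are complex submanifolds. They are compact
because $f$ is proper and constant on each of them. None is all of $Z$, and
if one is a curve we are done. So assume that all critical points are
isolated, and hence nondegenerate.

If they all had index zero, the connected manifold $Z$ would be
contractible \cite[Theorem~3.5]{Mil}. Then $\omega$ would be exact,
contrary to Lemma~\ref{lem:exact}. Hence $\Hess f$ has an eigenvalue $-b<0$
at some critical point $q$.

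Let $\psi_{t}$ be the flow of $X$, and let $N$ be the component through $q$
of the fixed set of the isometry $\psi_{2\pi/b}$. This is a closed
submanifold, and $\nabla f$ is tangent to it because $\psi_{t}$ preserves
$\nabla f$. By \eqref{eq:X} we have $(d\psi_{t})_{q}=\exp(tJ\Hess f)$, so
$T_{q}N$ contains the $(-b)$-eigenspace. The stable manifold theorem on $N$
gives a nonconstant integral curve $\gamma$ of $\nabla f$ in $N$ with
$\gamma(s)\to q$ as $s\to+\infty$. This curve stays in the compact set
$\{f\leq f(q)\}$. It is thus defined on $\mathbb R$ and tends to a critical
point $q'$ as $s\to-\infty$.

Put $h(s+it)=\psi_{t}(\gamma(s))$. Then $\partial_{s}h=\nabla f$ and
$\partial_{t}h=J\nabla f$, so $h$ is holomorphic. Since $\gamma$ lies in
$N$, the map $h$ descends to
$\mathbb C/(2\pi i/b)\mathbb Z\cong\mathbb C^{*}$. The isometries
$\psi_{t}$ fix $q$ and $q'$, so $h$ tends to these points at the two ends,
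uniformly in $t$. By Riemann's removable singularity theorem, $h$ extends
to a nonconstant holomorphic map $\mathbb{CP}^{1}\to Z$. Its image is the
required curve.
\end{proof}

\begin{lemma}\label{lem:area}
Every irreducible compact complex curve $C\subset Z$ satisfies
$C\cdot C\leq0$ and $\int_{C}\omega\leq4\pi/\lambda$.
\end{lemma}

\begin{proof}
Give $\mathcal O(C)$ a Hermitian metric for which the canonical section has
length one outside a compact set. Its first Chern form $\tau$ is a closed
real $(1,1)$-form with compact support, and the Poincar\'e--Lelong formula
gives $\int_{Z}\tau\wedge\tau=\int_{C}\tau=C\cdot C$. By Stokes' theorem,
the first integral is unchanged if $\tau$ is replaced by
$\tau+2i\partial\bar\partial u$ with $u\in C_{c}^{\infty}(Z,\mathbb R)$.
The square of a real $(1,1)$-form with eigenvalues $\mu_{1},\mu_{2}$ is
$2\mu_{1}\mu_{2}\,dV\leq\frac12(\mu_{1}+\mu_{2})^{2}dV$. Hence
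\begin{equation}\label{eq:hodge}
C\cdot C\leq\frac12\int_{Z}(\tr_{\omega}\tau+\Delta u)^{2}dV
\qquad\text{for all }u\in C_{c}^{\infty}(Z,\mathbb R).
\end{equation}

A function $v\in L^{2}(Z)$ orthogonal to every such $\Delta u$ is harmonic.
It then satisfies $\int\chi^{2}|\nabla v|^{2}\leq4\int v^{2}|\nabla\chi|^{2}$
for all cutoff functions $\chi$, and so is constant by completeness. As
the volume is infinite, $v=0$. Thus the functions $\Delta u$ are dense in
$L^{2}(Z)$, and \eqref{eq:hodge} gives $C\cdot C\leq0$.

The soliton equation says that the Ricci form is
$\lambda\omega-i\partial\bar\partial f$. Let $p_{a}\geq0$ be the arithmetic
genus of $C$. The adjunction formula \cite[Section~II.11]{BHPV} now yields
\[
\lambda\int_{C}\omega=2\pi\,c_{1}(Z)\cdot C
=2\pi\,(2-2p_{a}+C\cdot C)\leq4\pi.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:period}]
Let $L$ be the generic period, and let the manifold $Z$ be the universal
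orbifold cover of the leaf space. Pull the circle orbibundle $M$ back to
$Z$. In the charts of Section~\ref{sec:types}, this replaces
$(U\times H)/\Gamma$ by copies of $U\times H$. We obtain a covering
$\widetilde M\to M$ such that $\widetilde M\to Z$ is a principal
$\mathbb R/L\mathbb Z$-bundle, with connection $\eta$ and curvature
$2\omega$. Thus $Z$ is a K\"ahler shrinker with $R\not\equiv0$, it is
noncompact because $M$ is, and the class $\frac{2}{L}[\omega]$ is integral.
Lemma~\ref{lem:curve} provides an irreducible compact curve $C\subset Z$.
The integer $\frac2L\int_{C}\omega$ is positive, so by
Lemma~\ref{lem:area}
\[
L\leq2\int_{C}\omega\leq8\pi/\lambda.\qedhere
\]
\end{proof}

\section{The Structure Theorem for Irregular Shrinkers}
\label{sec:irregular}

Until the proof of Theorem~\ref{thm:main}, $M$ is a shrinker of any
dimension $2n+1$.

\subsection{Compact Reeb Closure}

\begin{lemma}\label{lem:proper}
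If the Reeb closure $H$ is compact, then $R^{T}\geq0$ and the sublevel sets
of $f$ are compact.
\end{lemma}

\begin{proof}
Fix an $H$-orbit $P$. The function $r=d(P,\cdot)$ is basic and proper. Any
curve can be made horizontal by sliding its points along the Reeb flow.
This changes neither its $g^{T}$-length nor the values of $r$ on it. So the
change of $r$ along a curve is at most the $g^{T}$-length of the curve.

\emph{Step 1: second variation.} Let $\rho=r(x)>0$, and let
$\gamma:[0,\rho]\to M$ be a shortest geodesic from $P$ to $x$. It is
orthogonal to $\xi$ at $s=0$, and hence everywhere, since $\xi$ is Killing.
We may therefore thicken $\gamma$ to a hypersurface $\Sigma$ transverse to
$\xi$. By the first paragraph, $\gamma$ is a minimizing geodesic of
$(\Sigma,g^{T})$. We compute in this manifold. Put $u=f\circ\gamma$, so
that $\Ric^{T}(\gamma',\gamma')=\lambda-u''$. For a piecewise linear
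function $\chi$ on $[0,\rho]$ with $\chi(0)=0$, set
\begin{align*}
Q(\chi)&=\int_{0}^{\rho}\bigl((2n-1)\chi'^{2}
-\chi^{2}\Ric^{T}(\gamma',\gamma')\bigr)ds-\chi(\rho)^{2}u'(\rho)\\
&=\int_{0}^{\rho}\bigl((2n-1)\chi'^{2}-\lambda\chi^{2}
-2\chi\chi'u'\bigr)ds.
\end{align*}
For small parallel fields $V$ along $\gamma$, consider the curves
$s\mapsto\exp_{\gamma(s)}(\chi(s)V(s))$. The traced second variation
formula for their lengths gives two facts.
\begin{enumerate}
\item[(a)] If $\chi(\rho)=0$, then $Q(\chi)\geq0$.
\item[(b)] If $\chi(\rho)=1$, the length is a smooth function
$\tilde r\geq r$ of the endpoint near $x$, with $\tilde r(x)=\rho$,
$\nabla\tilde r(x)=\gamma'(\rho)$ and $L_{f}\tilde r(x)=Q(\chi)$.
\end{enumerate}
Below, $C_{0}=\max_{\{r\leq1\}}|\nabla f|$.

\emph{Step 2: $R^{T}\geq0$.} In (b) take $\chi=\min\{s/\delta,1\}$, where
$\delta=\min\{\rho,1\}$. Then
$Q(\chi)\leq(2n-1)/\delta+C_{0}-\lambda(\rho-1)$, so $\rho\,Q(\chi)$ is
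bounded above independently of $x$. Hence $w=\tilde r^{2}$ satisfies
$w\geq r^{2}$ near $x$, and
\[
w=r^{2},\qquad|\nabla w|^{2}=4r^{2},\qquad L_{f}w\leq C_{1}
\qquad\text{at }x,
\]
with $C_{1}$ independent of $x$. At a point $x\in P$, the squared distance
from $x$ in a local leaf space has the same properties, once $C_{1}\geq4n$.

Let $A>0$, and suppose that the minimum of $(A^{2}-r^{2})^{2}R^{T}$ on
$\{r\leq A\}$ is negative and attained at $x$. Put $v=A^{2}-w$. Near $x$ we
have $0<v\leq A^{2}-r^{2}$ and $R^{T}<0$, so $v^{2}R^{T}$ also has a local
minimum at $x$. There $v\nabla R^{T}=-2R^{T}\nabla v$, and
\eqref{eq:identities} gives $L_{f}R^{T}\leq-(R^{T})^{2}/n$. Therefore, at
$x$,
\begin{align*}
0\leq L_{f}(v^{2}R^{T})
&=v^{2}L_{f}R^{T}+2vR^{T}L_{f}v-6R^{T}|\nabla v|^{2}\\
&\leq|R^{T}|\Bigl((2C_{1}+24)A^{2}-\tfrac1n v^{2}|R^{T}|\Bigr).
\end{align*}
So in every case $(A^{2}-r^{2})^{2}R^{T}\geq-n(2C_{1}+24)A^{2}$ on
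$\{r\leq A\}$. Letting $A\to\infty$ gives $R^{T}\geq0$.

\emph{Step 3: properness.} By \eqref{eq:soliton} we now have
$|\nabla f|\leq\sqrt{2\lambda f}$, so $\sqrt{2\lambda f}$ is
$\lambda$-Lipschitz. For $\rho\geq2$, apply (a) to
$\chi=\min\{s,1,\rho-s\}$. This gives
\[
\lambda(\rho-2)\leq4n-2+C_{0}+\max_{[\rho-1,\rho]}|u'|
\leq4n-2+C_{0}+\lambda+\sqrt{2\lambda f(x)}.
\]
Thus $r$ is bounded on each sublevel set of $f$.
\end{proof}

\begin{lemma}\label{lem:orbit}
If $H$ is compact, then $M$ has a closed Reeb orbit.
\end{lemma}

\begin{proof}
The field $\zeta=f\xi+\frac12\Phi\nabla f$ commutes with $\xi$ and projects
to $X/2$ on local leaf spaces. By \eqref{eq:X} it preserves $f$ and
$g^{T}$, and $\mathcal L_{\zeta}\eta=df+\iota_{\zeta}d\eta=0$. So $\zeta$
is a Killing field. Let $G\subset\Isom(M)$ be the closure of the group
generated by the flows of $\xi$ and $\zeta$. It preserves $\eta$ and the
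compact sublevel sets of $f$. It is therefore a torus.

A torus has only countably many subtori, so only countably many subspaces
of its Lie algebra $\mathfrak g$ occur as isotropy algebras
$\mathfrak g_{x}$. Hence we can choose $Y\in\mathfrak g$ arbitrarily close
to $\zeta$ and outside all those subspaces $\mathfrak g_{x}+\mathbb R\xi$
that are proper. Since $\eta(\zeta)=f$, we may arrange that
$|\eta(Y)-f|<\frac12$ on the compact set $\{f\leq\min f+1\}$. Then
$\eta(Y)$ attains its minimum over this set at an interior point $x$. At
$x$ we have $\iota_{Y}d\eta=-d(\eta(Y))=0$, so $Y(x)$ is a multiple of
$\xi(x)$. This means that $Y\in\mathfrak g_{x}+\mathbb R\xi$. By the choice
of $Y$, this subspace is all of $\mathfrak g$. So the orbit $Gx$ is a
circle tangent to $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonflat}]
Suppose that the Reeb closure of $\widehat M$ is noncompact. By
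Section~\ref{sec:types}, $\widehat M$ is a principal $\mathbb R$-bundle
over a K\"ahler shrinker. Such a bundle has a section $\sigma$, and then
$2\omega=d(\sigma^{*}\eta)$. Lemma~\ref{lem:exact} gives $R^{T}\equiv0$, a
contradiction.

So Lemmas~\ref{lem:proper} and~\ref{lem:orbit} apply to $\widehat M$. A
fiber of $\widehat M\to M$ is closed and discrete, and lies in a compact
level set of the lifted potential. Hence $\pi_{1}(M)$ is finite. A closed
Reeb orbit of $\widehat M$ projects to one of $M$.
\end{proof}

\subsection{Transversely Flat Models}\label{sec:flat}

The Reeb orbit of $M_{A,\ell}$ through $[z,t]$ closes at time $s$ exactly
when $s=k\ell$ with $k\in\mathbb Z$ and $A^{k}z=z$. Taking $z$ to be an
eigenvector, we see that $M_{A,\ell}$ is quasi-regular if and only if $A$
has finite order $m$. In that case the generic period is $L=m\ell$, the
leaf space is the developable orbifold $[\mathbb C^{n}/\langle A\rangle]$,
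and $M_{I,L}\to M_{A,\ell}$ is an $m$-fold covering.

\begin{proposition}\label{prop:flat}
If $R^{T}\equiv0$, then $M$ is isomorphic to $\mathbb H_{n}$ or to a
Gaussian suspension.
\end{proposition}

\begin{proof}
By \eqref{eq:identities}, $\Ric^{T}=0$, and so $\Hess^{T}f=\lambda g^{T}$.
The time-$s$ flow of $\nabla f$ therefore multiplies $g^{T}$ by
$e^{2\lambda s}$. A trajectory $x_{s}$ has speed
$e^{\lambda s}|\nabla f|(x_{0})$, so it exists and stays in a compact set
for $s\leq0$. By scaling,
$|\Rm^{T}|(x_{0})=e^{2\lambda s}|\Rm^{T}|(x_{s})$. Letting $s\to-\infty$
gives $\Rm^{T}=0$. Equivalently, $M$ has constant $\Phi$-sectional
curvature $-3$.

We finish as in \cite[Proposition~5.1]{CLQ2}. By Tanno \cite{Tan}, a
complete simply connected Sasakian manifold with this curvature is
isomorphic to the Sasakian manifold $\mathbb H_{n}$. On it,
\eqref{eq:soliton} forces the lifted potential to be
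$\frac{\lambda}{2}|z-z_{0}|^{2}$, and a Heisenberg translation makes
$z_{0}=0$. A deck transformation commutes with the Reeb flow and induces a
holomorphic isometry of $\mathbb C^{n}$ preserving $|z|$. So it has the
form $(z,t)\mapsto(Az,t+a(z))$ with $A\in U(n)$. Invariance of $\eta$
makes $a$ constant. The deck group thus acts on the line $\{z=0\}$ by
translations, freely and properly discontinuously. Hence it is trivial or
is generated by some $\sigma_{A,\ell}$.
\end{proof}

\subsection{Quasi-Regular Soliton Approximation}

The two lemmas below are shortened forms of
\cite[Proposition~5.2 and Lemma~5.1]{CLQ2}.

\begin{lemma}\label{lem:approx}
The Heisenberg model and all Gaussian suspensions have developable
quasi-regular soliton approximations.
\end{lemma}

\begin{proof}
The region $\{|z|<i,\ |t|<i\}$ of $\mathbb H_{n}$ embeds isomorphically in
$M_{I,2i}$. For $M_{A,\ell}$, diagonalize $A$ and approximate its
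eigenvalues by roots of unity. This gives matrices $B_{i}\to0$ in
$\mathfrak u(n)$ that commute with $A$, such that $A_{i}=e^{B_{i}}A$ has
finite order. The diffeomorphisms $(z,t)\mapsto(e^{tB_{i}/\ell}z,t)$
conjugate $\sigma_{A,\ell}$ to $\sigma_{A_{i},\ell}$, and they tend to the
identity in $C^{\infty}_{\mathrm{loc}}$. They descend to the required maps
$F_{i}:M_{A,\ell}\to M_{A_{i},\ell}$.
\end{proof}

\begin{lemma}\label{lem:diverge}
If $M$ is not quasi-regular, then the generic periods $L_{i}$ of any
quasi-regular soliton approximation of $M$ tend to infinity.
\end{lemma}

\begin{proof}
Take a point $x$ whose Reeb orbit is not closed, and fix $S>0$. The arc
$\varphi_{[0,S]}(x)$ is embedded, so its parameter extends to a function
$u$ with $\xi u>\frac12$ on a relatively compact neighborhood $W$ of the
arc; we take $u$ smooth near $\overline W$. For large $i$ we have
$(F_{i}^{*}\xi_{i})u>0$ on $W$, and the trajectory of $F_{i}^{*}\xi_{i}$
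from $x$ stays in $W$ up to time $S$. This trajectory is then injective on
$[0,S]$. So is its image under $F_{i}$, which is a Reeb trajectory of
$M_{i}$. Hence $L_{i}>S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) (3)$\Rightarrow$(4). Apply Proposition~\ref{prop:flat}. If $M$ is a
suspension, it is irrational because it is not quasi-regular.

(ii) (4) implies the other conditions. The projection
$\mathbb H_{2}\to\mathbb C^{2}$ gives (1) and (3), and
Lemma~\ref{lem:approx} gives (2). Condition (5) holds because
$\mathbb H_{2}$ has no closed Reeb orbit and
$\pi_{1}(M_{A,\ell})\cong\mathbb Z$.

(iii) (5)$\Rightarrow$(3). This is contained in Theorem~\ref{thm:nonflat}.

(iv) (1)$\Rightarrow$(3). Suppose that $R^{T}\not\equiv0$. By
Theorem~\ref{thm:nonflat}, every Reeb orbit of $\widehat M$ is relatively
compact. As a fiber of a submersion it is also a properly embedded
submanifold, so it is a circle. Then $M$ is quasi-regular, contrary to the
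hypothesis.

(v) (2)$\Rightarrow$(3). Let $(M_{i})$ be any developable approximation.
By Lemma~\ref{lem:diverge}, $L_{i}\to\infty$. By Theorem~\ref{thm:period},
$R^{T}\equiv0$ on $M_{i}$ for all large $i$, and this passes to the smooth
limit $M$.

(vi) The remaining assertions. In (v), Proposition~\ref{prop:flat} shows
that $M_{i}$ is a quasi-regular suspension for large $i$. By
Section~\ref{sec:flat} it is finitely covered by $M_{I,L_{i}}$. If an
approximation has infinitely many members with developable leaf space,
these members form a developable approximation, and so (2) holds. Finally,
Appendix~\ref{app:models} exhibits shrinkers with $R^{T}>0$ that are not
quasi-regular and have quasi-regular soliton approximations.
\end{proof}

\appendix

\section{The Nonflat Irregular Models}\label{app:models}

For completeness we check the examples $\mathcal S_{a}$ of
\cite[Example~5.2]{CLQ2}. For $c>0$ and $0\leq t\leq1$, put
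\[
V(t)=\frac{\lambda}{c}\Bigl(t-\frac{e^{ct}-1}{e^{c}-1}\Bigr),\qquad
a_{1}=-\tfrac12V'(1),\qquad a_{2}=\tfrac12V'(0).
\]
The function $V$ is strictly concave and vanishes at $0$ and $1$. So $V>0$
on $(0,1)$ and $a_{1},a_{2}>0$. Write the points of
$\mathbb C\times\mathbb S^{3}$ as
$(z,\sqrt{1-t}\,e^{i\theta_{1}},\sqrt t\,e^{i\theta_{2}})$, and set
\begin{gather*}
\eta=\operatorname{Im}(\bar z\,dz)+\frac{1-t}{a_{1}}d\theta_{1}
+\frac{t}{a_{2}}d\theta_{2},\qquad
\xi=a_{1}\partial_{\theta_{1}}+a_{2}\partial_{\theta_{2}},\\
g^{T}=|dz|^{2}+h,\qquad
h=\frac{dt^{2}}{2V}+\frac V2\Bigl(\frac{d\theta_{2}}{a_{2}}
-\frac{d\theta_{1}}{a_{1}}\Bigr)^{2},\\
f=\frac{\lambda}{2}|z|^{2}+ct+\frac{c}{e^{c}-1}.
\end{gather*}
Since $V$ is analytic and $V=2a_{2}t+O(t^{2})$, the metric $h$ is smooth at
the center of each transverse disc $\{\theta_{1}=\mathrm{const}\}$ of
$\mathbb S^{3}$. The same holds at $t=1$ with the angles exchanged. The
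product metric $g^{T}$ is transversely K\"ahler with K\"ahler form
$\frac12d\eta$, so $g=g^{T}+\eta^{2}$ is Sasakian. It is complete, because
the projection to $\mathbb C$ is proper and does not increase distances.

The Gaussian curvature of $h$ is $-V''$, and $\Hess_{h}t=V'h$. The
identities
\[
-V''+cV'=\lambda,\qquad
-V''+c^{2}V=\lambda\Bigl(ct+\frac{c}{e^{c}-1}\Bigr)
\]
then give \eqref{eq:soliton}, with $R^{T}=-2V''>0$. This shrinker depends
smoothly on $c$, and it is quasi-regular exactly when
$a_{1}/a_{2}\in\mathbb Q$. The ratio $a_{1}/a_{2}$ is analytic in $c$. It
tends to $1$ as $c\to0$ and to infinity as $c\to\infty$. So it takes every
irrational value greater than $1$, and it is rational for a dense set of
$c$. Each member with irrational ratio is thus a smooth limit of
quasi-regular members, and realizes the second alternative of
Theorem~\ref{thm:main}.

\end{document}
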